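# Special divisors beyond chains of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflueger described the Brill–Noether loci of a chain of cycles, marked on its last cycle, as unions of tori indexed by displacement tableaux. We extend this theorem to every cactus graph, with any edge lengths and any marked point. We show that no other metric graph admits such a description. Pflueger's theorem implies that the local dimension of these loci is at least the Brill–Noether number, and he asked whether this holds on all metric graphs. We prove that it does exactly when the indexing partition is a hook. In particular it fails for $W^r_d$, which can even have isolated points when the Brill–Noether number is arbitrarily large.

## 1. Introduction

Let $\Gamma$ be a metric graph of genus $g$, let $w\in\Gamma$, and let $r(\cdot)$ be the Baker–Norine rank. Put $J(\Gamma)=\operatorname{Pic}^{g-1}(\Gamma)$.

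A *partition* is a finite downward closed subset of $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$. We write $(\lambda_0,\lambda_1,\dots)$ for $\{(x,y):x<\lambda_y\}$. A *hook* is a partition not containing the partition $(2,2)$. The *content* of a box is $\kappa(x,y)=x-y$. For $D\in J(\Gamma)$ define

$$\lambda_w(D)=\{(x,y)\in\mathbb N^2: r(D-(x-y)w)\ge y\},\qquad W^\lambda(\Gamma,w)=\{D\in J(\Gamma):\lambda\subseteq\lambda_w(D)\}.$$

These are the loci of [Pf1], translated by $(g-1)w$ and with boxes indexed from $0$. The expected dimension is $\rho=g-|\lambda|$. If $\lambda$ is a rectangle with $r+1$ rows and $g-d+r$ columns, then $W^\lambda$ is a translate of $W^r_d(\Gamma)$.

### Previous results

Cools, Draisma, Payne and Robeva [CDPR] described $W^r_d$ on generic chains of cycles. Pflueger [Pf1, Theorem 1.4] treated arbitrary chains marked on the last cycle. There, $W^\lambda$ is a union of tori of dimension at least $\rho$, indexed by displacement tableaux. Later work treats splitting loci on chains [CPJ] and twice-marked chains [Pf2]. Brill–Noether generality has been studied for trees of loops [KKW] and for chains of banana graphs [PS, MT]. Lim, Payne and Potashnik [LPP] showed that $W^1_3$ can have excess dimension on a loop of loops of genus $4$.

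On an arbitrary graph, specialization gives $\dim W^\lambda\ge\rho$ when $\rho\ge0$. Gross, Shokrieh and Tóthmérész [GST] proved that $W^0_d$ is pure of dimension $d$, which covers the case where $\lambda$ is one row or one column. Whether the *local* dimension is always at least $\rho$ was raised by Baker and Jensen [BJ] and by Pflueger [Pf1, Question 6.1]. To my knowledge it has remained open.

### New results

A *cactus* is a metric graph in which every edge lies on at most one cycle.

**Theorem A.** *Let $\Gamma$ be a cactus with arbitrary edge lengths, $w\in\Gamma$ any point, and $\lambda$ any partition. Then*

$$W^\lambda(\Gamma,w)=\bigcup_t\mathbb T(t),$$

*where $t$ runs over the finite set of branched tableaux of shape $\lambda$ (Definition 3.1). Each $\mathbb T(t)$ is a translate of a subtorus of dimension at least $g-|\lambda|$.*

*Conversely, if $\Gamma$ is not a cactus, then $W^{(1)}(\Gamma,w)$ is not a finite union of translates of subtori.*

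For a chain marked on its last cycle, branched tableaux are exactly displacement tableaux. So Theorem A extends [Pf1, Theorem 1.4] to the largest possible class of graphs. The next theorem determines for which $\lambda$ the dimension bound extends to all graphs.

**Theorem B.** *Let $\lambda$ be a partition, $g\ge|\lambda|$, and $\rho=g-|\lambda|$.*

1. *If $\lambda$ is a hook, then for every $(\Gamma,w)$ of genus $g$, the locus $W^\lambda(\Gamma,w)$ has local dimension at least $\rho$ at every point.*
2. *If $\lambda$ is not a hook, then for some $(\Gamma,w)$ of genus $g$ it has a point of local dimension $1$.*
3. *If $\lambda$ contains $(3,2,2)$ or $(3,3,1)$, then for some $(\Gamma,w)$ of genus $g$ it has an isolated point.*

*The examples in (2) and (3) can be taken trivalent, and they persist on an open set of edge lengths.*

Thus the local dimension bound for $W^r_d$ fails on some graph whenever $r\ge1$, $g-d+r\ge2$ and $\rho\ge2$. For example, join five cycles in a ring by edges of length $1$, and put a chip on each of these edges at distance $0.3$ from its start. This divisor has rank at least $1$, and $W^1_5$ is a line segment near it, although $\rho=2$.

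By (3), $W^r_d$ can be disconnected whenever $r\ge2$, $g-d+r\ge3$ and $\rho\ge1$. So the Fulton–Lazarsfeld connectedness theorem [FL] also fails for metric graphs.

Finally, [Pf1, Question 6.3] asks whether a locus of pure dimension $\rho$ must be equivalent to the expected multiple of a power of the theta divisor. For any equivalence relation on tropical cycles the answer is no, because the locus need not be a cycle.

**Theorem C.** *There is a metric graph of genus $5$ on which $W^1_4$ has pure dimension $\rho=1$ but has a free end. In particular, no choice of nonzero weights makes it balanced.*

Theorems B(2), B(3) and C come from a complete description of $W^1_{g-1}$ on every loop of loops (Theorem 4.2). We do not address [Pf1, Question 6.2].

## 2. Preliminaries and gluing

We call a class *effective* if it contains an effective divisor. The coefficient of $\operatorname{div}f$ at a point is the sum of the incoming slopes of $f$. We use Riemann–Roch and the following standard facts; see [BJ].

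- Contracting bridges changes neither Picard groups nor ranks.
- The loci $W^\lambda$ are closed and polyhedral. Hence $\lambda_w(D')\subseteq\lambda_w(D)$ for all $D'$ near $D$.
- If $E\ge0$ and $E+\operatorname{div}f\ge0$, then at each point of the minimum locus of $f$, the divisor $E$ has at least as many chips as there are directions leaving that locus.

Call $E$ *nonseparating* if it is a sum of distinct points of valence $2$ whose complement is connected. By the last fact, such an $E$ is the only effective divisor in its class. By compactness, the effective classes near $[E]$ are then the classes of small perturbations of $E$.

Put $I_w(D)=\mathbb N^2\setminus\lambda_w(D)$. A divisor *of type* $(x,y)$ is one of the form $F-E$, with $F$ and $E$ effective of degrees $x$ and $y$.

**Lemma 2.1.** *We have $m\in I_w(D)$ if and only if $D+\Delta-\kappa(m)w$ is not effective for some $\Delta$ of type $m$.*

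*Proof.* Let $m=(x,y)$. By definition, $m\in I_w(D)$ if and only if $D'=D-\kappa(m)w-E$ is not effective for some effective $E$ of degree $y$. In that case Riemann–Roch gives $r(K-D')=x-1$. So $K-D'-F$ is not effective for some effective $F$ of degree $x$. This class has degree $g-1$, so $D'+F$ is not effective either. Conversely, if $D'+F$ is not effective, neither is $D'$. ∎

The next lemma is a form, adapted to partitions, of the known rank formula at a cut vertex (compare [Pf2]).

**Lemma 2.2.** *Let $\Gamma$ be obtained from $B$ by attaching graphs $\Gamma_1,\dots,\Gamma_n$ at points $u_1,\dots,u_n\in B$, not necessarily distinct. Let $w\in B$. Identify $J(B)\times\prod J(\Gamma_i)$ with $J(\Gamma)$ by $D=D_0+\sum_{i\ge1}(D_i+u_i)$. Then*

$$I_w(D)=\bigcup_{m_i\in I_{u_i}(D_i)}\Big(\sum_i m_i+I_w\big(D_0+\textstyle\sum_i\kappa(m_i)(u_i-w)\big)\Big).$$

*The union may be restricted to minimal elements $m_i$.*

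*Proof.* We first show that $D$ is effective if and only if one of $D_0,\dots,D_n$ is. By induction we may take $n=1$. Then $D$ is effective if and only if $D_0+su_1$ and $D_1+(1-s)u_1$ are both effective for some integer $s$. If $s\le0$ then $D_0$ is effective, and if $s\ge1$ then $D_1$ is. The converse holds because every class of degree equal to the genus is effective.

A divisor of type $m$ on $\Gamma$ is a sum $\Delta=\sum_{i\ge0}\Delta_i$ of divisors on the pieces, with types $m_i$ adding up to $m$. The components of $D+\Delta-\kappa(m)w$ are

$$D_0+\sum_{i\ge1}\kappa(m_i)(u_i-w)+\Delta_0-\kappa(m_0)w\qquad\text{and}\qquad D_i+\Delta_i-\kappa(m_i)u_i\quad(i\ge1).$$

The formula now follows from Lemma 2.1.

Adding $xu-yu$ to $\Delta$ in Lemma 2.1 shows that $(x,y)+I_w(D'+(x-y)(u-w))\subseteq I_w(D')$ for any $D'\in J(B)$ and $u\in B$. So the terms with a nonminimal $m_i$ are redundant. ∎

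If $B$ is a point, then $I_w(D_0)=\mathbb N^2$. If $B$ is a cycle, then $I_w(D_0)$ is $\mathbb N^2\setminus\{0\}$ when $D_0=0$, and is $\mathbb N^2$ otherwise.

## 3. Cacti

Let $(\Gamma,w)$ be a marked cactus, with its bridges contracted. For each cycle $c$, let $w_c$ be the point of $c$ nearest to $w$.

Form a rooted tree whose nodes are the cycles together with a root $*$. If $w_c=w$, the parent of $c$ is $*$. Otherwise it is the unique cycle $v$ containing $w_c$ with $w_v\ne w_c$.

Every class in $J(\Gamma)$ is uniquely $\sum_cp_c-w$ with $p_c\in c$. The coordinates $\xi_c=[p_c-w_c]$ identify $J(\Gamma)$ with $\prod_c\operatorname{Pic}^0(c)$.

Suppose a partition $t(v)$ is given for every node $v$. A *split* at $v$ is a tuple $(m_c)$ of elements of $\mathbb N^2$, indexed by the children of $v$, such that

$$m_c\notin t(c)\ \text{ for all }c,\qquad \sum_c m_c\in t(v).$$

The empty tuple has sum $0$. If $v$ is a cycle, the *weight* of a tuple is $\sum_c\kappa(m_c)[w_v-w_c]\in\operatorname{Pic}^0(v)$.

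**Definition 3.1.** The assignment $t$ is a *branched tableau of shape $\lambda$* if the following hold.

- **(T1)** $t(*)=\lambda$, and there is no split at $*$.
- **(T2)** At a cycle $v$, the sum of every split is a maximal box of $t(v)$, and all splits have the same weight.
- **(T3)** If $c$ is a child of $v$ and $m\in t(c)$, then there are $m_{c'}\notin t(c')$, one for each other child $c'$ of $v$, with $m+\sum m_{c'}\in t(v)$.

A cycle is *active* if it has a split. Let $\mathbb T(t)$ be the set of classes such that, at every active cycle $v$, the coordinate $\xi_v$ equals the common weight of the splits.

Thus $\mathbb T(t)$ is a translated coordinate torus whose codimension is the number of active cycles. By (T3), every $t(v)$ lies in $\lambda$, so there are finitely many tableaux.

For a chain $c_1,\dots,c_g$ marked on $c_g$, the definition says that $t(c_1)\subseteq\dots\subseteq t(c_g)=\lambda$, and that the boxes added at step $i$ are maximal, with contents congruent modulo the $i$th torsion order. Labelling these boxes $i$ gives exactly a displacement tableau, with the same torus as in [Pf1].

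For chains, it is evident that at most $|\lambda|$ cycles are active. With branching we need the following inequality, which is close in spirit to the monomial case of Gerstenhaber's bound for two commuting matrices.

**Lemma 3.2.** *Let $\lambda,\mu_1,\dots,\mu_n$ be partitions, and let $U=\mathbb N^2+\sum_i(\mathbb N^2\setminus\mu_i)$. Assume:*

*(i) every box of $\lambda\cap U$ is maximal in $\lambda$;*

*(ii) for every $i$ and $m\in\mu_i$ there are $m_j\notin\mu_j$ $(j\ne i)$ with $m+\sum_{j\neq i} m_j\in\lambda$.*

*Then $\sum_i|\mu_i|\le|\lambda\setminus U|$.*

*Proof.* We use induction on $n$; the case $n=0$ is trivial. Let $U'=\mathbb N^2+\sum_{i\ge2}(\mathbb N^2\setminus\mu_i)$. Let $\lambda'$ be the partition consisting of $\lambda\setminus U'$ and those minimal elements of $U'$ that lie in $\lambda$.

The data $(\lambda';\mu_2,\dots,\mu_n)$ satisfy (i). To check (ii), take $i\ge2$ and $m\in\mu_i$, choose $m_j$ as in (ii) for $\lambda$, and put $z=m+\sum_{j\ne1,i}m_j\in\lambda$. If $z\notin\lambda'$, then $z$ lies strictly above some $z'\in U'$. Then $m_1+z'$ is a nonmaximal box of $\lambda$ lying in $U$, contrary to (i). So $z\in\lambda'$, and induction gives

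$$\sum_{i\ge2}|\mu_i|\le|\lambda\setminus U'|.\tag{1}$$

Now consider the skew shape $\Sigma=\lambda\cap U'$. Let $C_y$ be the number of its columns with more than $y$ boxes, and let $r_y$ be the length of row $y$ of $\mu_1$. For each $b\in\lambda\cap U$, choose a decomposition $b=m_b+z_b$ with $m_b\notin\mu_1$ and $z_b\in U'$. Let $n_y$ be the number of $b$ for which $m_b$ lies in row $y$. We claim that

$$C_y\ge r_y+n_y.$$

Suppose $n_y=0$ and $r_y>0$. Applying (ii) to $(r_y-1,y)\in\mu_1$ gives a rectangle in $\Sigma$ with $r_y$ columns and $y+1$ rows, which proves the claim in this case.

Suppose $n_y>0$. For each $b$ counted by $n_y$, the rectangle with corners $z_b$ and $b$ lies in $\Sigma$. It has $y+1$ rows and at least $r_y+1$ columns. By (i), these boxes $b$ lie in distinct columns. Their columns, together with the $r_y$ columns immediately to the left of the leftmost one, prove the claim.

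Summing over $y$ gives $|\lambda\cap U'|\ge|\mu_1|+|\lambda\cap U|$. Combining this with (1) proves the lemma. ∎

### Proof of Theorem A

**The decomposition.** Fix $D=(\xi_c)$. For a cycle $v$, consider the subgraph formed by $v$ and its descendants, and the class on it with the same coordinates. Let $\lambda_v$ be the partition of this class at $w_v$. Put $\lambda_*=\lambda_w(D)$. Lemma 2.2 gives the following rule.

> (R) The complement of $\lambda_v$ consists of the sums $e+\sum_cm_c$, over the children $c$ of $v$, with $m_c\notin\lambda_c$ and $e\in\mathbb N^2$. Here $e\neq0$ is required exactly when $v$ is a cycle and $(m_c)$ has weight $\xi_v$.

Suppose $D\in\mathbb T(t)$. We prove $t(v)\subseteq\lambda_v$ by induction from the leaves. If a sum $e+\sum m_c$ as in (R) lay in $t(v)$, then $(m_c)$ would be a split by the inductive hypothesis. At the root this contradicts (T1). At a cycle, the weight is $\xi_v$, so $e\ne0$, which contradicts the maximality in (T2). Hence $D\in W^\lambda$.

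Conversely, suppose $D\in W^\lambda$. We construct $t$ from the root down, keeping $t(v)\subseteq\lambda_v$ and starting with $t(*)=\lambda$. Given $t(v)$, provisionally set $t(c)=\lambda_c$ for its children. By (R), there is no split if $v=*$. If $v$ is a cycle, (R) shows that every split has weight $\xi_v$ and that its sum is maximal in $t(v)$.

If (T3) fails for a box of some $t(c)$, it fails for every box of $t(c)$ above that one. So it fails for a maximal box, and we delete that box. Since (T3) failed for it, the set of splits at $v$ does not change. Repeat until (T3) holds at $v$, and then pass to the children. The result is a branched tableau with $D\in\mathbb T(t)$.

**The dimension bound.** At each node $v$ of a branched tableau, Lemma 3.2 applies to $t(v)$ and the partitions of its children. It gives $\sum_c|t(c)|\le|t(v)|$, with strict inequality if $v$ is active. Summing over all nodes shows that at most $|\lambda|$ cycles are active.

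**The converse.** If $\Gamma$ is not a cactus, it contains three internally disjoint paths $P_1,P_2,P_3$ from a point $x$ to another point. Choose $g-2$ edges outside these paths whose removal leaves $\Gamma$ connected, and let $E$ be the sum of their midpoints. Let $p$ be an interior point of an edge of $P_3$.

The divisor $E+p$ is nonseparating and misses the cycle $\gamma=P_1\cup P_2$. So near $[E+p]$, the effective locus $W^{(1)}$ is an open piece of an affine hyperplane $H$, on which the Abel–Jacobi coordinate of $\gamma$ is constant. If $W^{(1)}$ were a finite union of translated subtori, it would contain the whole image of $H$ in $J(\Gamma)$.

Take $p_1\in P_1$ and $p_2\in P_2$ at the same small distance from $x$. The class of $E+p_1+p_2-x$ lies in the image of $H$: moving $p$ to $x$ along $P_3$ does not change the coordinate, and the contributions of $p_1-x$ and $p_2-x$ cancel. But this class is not effective, because $E+p_1+p_2$ is nonseparating and does not contain $x$. ∎

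## 4. Necklaces

A *necklace*, or loop of loops, $\Omega$ has $k\ge3$ cycles $\gamma_j$ $(j\in\mathbb Z/k)$, called *beads*, each with two distinct points $a_j,b_j$. An edge of length $L_j$, called a *link*, runs forward from $b_{j-1}$ to $a_j$. The genus is $k+1$.

A *twisted function* is a piecewise linear function $f$ with integer slopes, defined on the infinite chain obtained by unrolling $\Omega$, that increases by a constant $M(f)$ under one forward turn. We call $M(f)$ its *monodromy*. The slopes and the divisor of $f$ descend to $\Omega$.

The class of $\operatorname{div}f$ depends only on $\tau=M(f)$; call it $z(\tau)$. The map $z$ is additive, and every divisor in the class $z(\tau)$ is the divisor of a twisted function of monodromy $\tau$. For $p=(p_j)\in\prod\gamma_j$, put

$$D(p,\tau)=\Big[\sum_jp_j\Big]+z(\tau)\in J(\Omega).$$

Use Abel–Jacobi coordinates for the $k$ beads and one cycle running around $\Omega$. The first $k$ coordinates of $D(p,\tau)$ are the positions of the $p_j$. The last is $\tau$ plus a piecewise affine function of $p$. So $(p,\tau)\mapsto D(p,\tau)$ is a surjective, piecewise affine local homeomorphism.

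Fix $p$, and call $f$ *admissible* if $\sum p_j+\operatorname{div}f\ge0$. The effective divisors in $D(p,\tau)$ come from the admissible functions of monodromy $\tau$.

Along a link, the slope of an admissible $f$ can only drop, and it drops at the chips of its divisor. If $f$ has slope $n$ just before $a_j$ and slope $n'$ just after $b_j$, the condition on the bead is

$$p_j+na_j-n'b_j+\operatorname{div}(f|_{\gamma_j})\ge0.\tag{2}$$

Say that bead $j$ has *level* $n$ if $p_j\sim(n+1)b_j-na_j$ on $\gamma_j$. By (2), **the slope can rise only from $n$ to $n+1$, and only across a bead of level $n$.** Level $0$ means $p_j=b_j$, and no bead has two consecutive levels.

For each integer $n$, let $p_j^{(n)}$ be the point of $\gamma_j$ equivalent on $\gamma_j$ to $p_j+n(a_j-b_j)$. Up to a constant, there is a unique admissible $f_n$ with slope $n$ on all links. It satisfies $\sum p_j+\operatorname{div}f_n=\sum p_j^{(n)}$.

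The function $f_0$ is constant. On $\gamma_j$, the function $f_1$ moves the two chips $p_j$ and $a_j$ toward $b_j$, in opposite directions, until one arrives. Therefore

$$f_1(b_j)-f_1(a_j)=\delta_j:=\min\{d(p_j,b_j),\,d(a_j,b_j)\},$$

where $d$ is distance in $\gamma_j$. Put $T=T(p)=M(f_1)=\sum L_j+\sum\delta_j$.

We have $D(p,\tau)=D(p^{(n)},\tau-M(f_n))$ and $M(f_{n+1})-M(f_n)=T(p^{(n)})\ge\sum L_j$. Hence every class is $D(p,\tau)$ for some $(p,\tau)$ with $0\le\tau\le T(p)$.

**Lemma 4.1.**

*(a) In (2), if $n,n'\ge m$, then $f(b_j)-f(a_j)\ge f_m(b_j)-f_m(a_j)$. If $n,n'\le m$, the reverse inequality holds.*

*(b) Consider an integer step function on the links that rises only in the permitted way. It is the slope of an admissible function. A drop by $1$ can be slid along links and across beads so that the monodromy varies continuously.*

*Proof.* (a) Let $h=(f-f_m)|_{\gamma_j}$. If $n,n'\ge m$, then $p_j^{(m)}+(n-m)a_j+\operatorname{div}h\ge0$. A nonempty proper minimum locus in a cycle has at least two outgoing directions, and at most one chip lies away from $a_j$. So $h$ is minimal at $a_j$. If $n,n'\le m$, the same argument shows that $h$ is minimal at $b_j$.

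(b) On a bead with $n'=n+1$, use $f_n$. On a bead with $n'\le n$, use any $f_m$ with $n'\le m\le n$. When $n'=n-1$, the functions $\min(f_n,f_{n-1}+\text{const})$ on the bead also satisfy (2), and they interpolate between $f_{n-1}$ and $f_n$. ∎

Give bead $j$ the length $\delta_j$, so that $\Omega$ becomes a circle of circumference $T$. Let $S$ be the set of beads of level $0$. They have length $0$, and they cut the circle into open arcs called *gaps*.

**Theorem 4.2.** *Let $0\le\tau\le T$. Then $r(D(p,\tau))\ge1$ if and only if $S\ne\emptyset$ and every gap, of length $G$ say, satisfies both of the following:*

- *$(-)$ either $G\le\tau$, or some bead outside the gap has level $-1$;*
- *$(+)$ either $G\le T-\tau$, or some bead outside the gap has level $1$.*

*Proof. Necessity.* For each $q$ interior to a link, there is an admissible $f$ of monodromy $\tau$ whose slope drops at $q$. Its slopes on the links are not all $\le0$, since Lemma 4.1(a) would then give $\tau<0$. They are not all $\ge1$, since that would give $\tau>T$. So the slope rises from $0$ to $1$ somewhere, and $S\ne\emptyset$.

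Consider the gap from bead $j$ to bead $j'$. Suppose no bead outside it has level $-1$, and take $q$ at a small distance $\varepsilon$ before $a_{j'}$.

If the slope were negative anywhere on the forward arc from $q$ to $j$, it would stay negative through bead $j$. It would then stay $\le0$ until $q$, since the gap contains no bead of level $0$. So it would be negative from $q$ through $j$, and all slopes would be $\le0$, which is impossible.

The same argument excludes a slope $\le0$ between $j$ and $q$. Thus the slope is $\ge1$ from $j$ to $q$, and $\ge0$ elsewhere. Lemma 4.1(a) gives $\tau\ge G-\varepsilon$, which proves $(-)$.

Now suppose no bead outside the gap has level $1$, and take $q$ at distance $\varepsilon$ after $b_j$. If the slope just before $q$ were $\ge2$, then, going backward, it would be $\ge2$ through bead $j'$ and $\ge1$ on the rest of the gap. This is impossible. So the slope is $\le0$ just after $q$. It is therefore $\le0$ until $j'$, and $\le1$ elsewhere. Lemma 4.1(a) gives $\tau\le T-G+\varepsilon$, which proves $(+)$.

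*Sufficiency.* The conditions exclude $|S|=1$. Let $q$ be interior to a link in the gap from $j$ to $j'$, at distance $s$ from $j$. Write $\mathbf 1[x,y]$ for the indicator function of the forward arc from $x$ to $y$. Using Lemma 4.1(b), we find an admissible function of monodromy $\tau$ with a drop at $q$.

- The slopes $\mathbf 1[j,q]+\mathbf 1[j',y]$, with $y$ sliding from $j'$ to $j$, realize every monodromy in $[s,\,s+T-G]$.
- If $\tau>s+T-G$, then $(+)$ provides a bead $l$ of level $1$ outside the gap. Use $\mathbf 1[j',q]+\mathbf 1[l,y]$ with $y$ sliding from $l$ to $q$. Then use $\mathbf 1[j',y]+\mathbf 1[l,q]$ with $y$ sliding from $q$ to $j'$. The monodromy moves continuously from $s+T-G$ to at least $T$.
- If $\tau<s$, then $(-)$ provides a bead $l$ of level $-1$ outside the gap. Use $\mathbf 1[j,q]-\mathbf 1[y,l]$ with $y$ sliding backward from $l$ to $q$. Then use $\mathbf 1[j,y]-\mathbf 1[q,l]$ with $y$ sliding backward from $q$ to $j$. The monodromy moves continuously from $s$ to at most $0$.

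So $D(p,\tau)-q$ is effective. By closedness, this also holds for $q=a_j$ and $q=b_j$. These points are the vertices of a loopless model, so they form a rank-determining set by Luo's theorem [Luo]. Hence the rank is at least $1$. ∎

**Corollary 4.3.** *Let $b=(b_j)$, and suppose*

$$\max_jL_j\le\tau<\min_j(L_j+L_{j+1}).$$

*Then $D=D(b,\tau)$ lies in $W^1_k(\Omega)$. Near $D$, this locus consists exactly of the classes $D(b,\tau')$ with $\tau'\ge\max L_j$. Moreover, if $w$ is interior to a link, then $\lambda_w(D)$ is the partition $(2,2)$.*

*Proof.* Let $(p,\tau')$ be near $(b,\tau)$. No bead has level $\pm1$. If $p\ne b$, then either $S$ is empty or some gap has length at least $L_j+L_{j+1}>\tau'$. In both cases the rank is less than $1$. If $p=b$, the gaps are the links. Then $(+)$ holds because $k\ge3$, and $(-)$ says that $\tau'\ge\max L_j$.

For the last statement, we must show that $D-2w$ and $K-D-2w$ are not effective. Since $K=\sum(a_j+b_j)$ and $[\sum a_j]=D(b,T)$, we have $K-D=D(b,T-\tau)$.

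Consider an admissible function for $p=b$. No bead has level $\pm1$. So if one slope on a link is $\le-1$, all are, and if one is $\ge2$, all are. For monodromy in $[0,T]$, the slopes therefore lie in $\{0,1\}$. They cannot drop by $2$ at $w$. ∎

### Proof of Theorem C

Take $k=4$ and all $L_j=1$. Choose the distances $\alpha_j=d(a_j,b_j)$ pairwise distinct, each less than half the circumference of its bead. Then no bead has both levels $1$ and $-1$. By Corollary 4.3, $W^1_4$ is a half-line near $D(b,1)$. This is the free end.

It remains to show that the set of $(p,\tau)$ satisfying Theorem 4.2 has dimension at most $1$ and no isolated point.

If $|S|=4$, we get the segment $1\le\tau\le3$. If $|S|$ is $1$ or $3$, one gap is longer than $T/2$ and contains every bead not in $S$, so there are no solutions.

Let $|S|=2$, with gap lengths $G_1,G_2$ and remaining beads $i,j$. Since $G_1+G_2=T$, the conditions are

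$$\tau\ge G_1,\qquad\tau\le G_1,\qquad\tau\ge G_2,\qquad\tau\le G_2,$$

except that a bead of level $\pm1$ waives one of them. A bead has level $\pm1$ for only two positions of its point.

*Dimension.* If both $i$ and $j$ have level $\pm1$, only $\tau$ can vary. If exactly one does, then $\tau\in\{G_1,G_2\}$ and only one point can vary. If neither does, then $\tau=G_1=G_2$. This forces the beads of $S$ to be opposite and $\delta_i=\delta_j$. The latter equation defines a curve, because $\alpha_i\neq\alpha_j$ and each $\delta_l$ has slope $\pm1$ except on an arc of positive length where it equals $\alpha_l$.

*No isolated points.* There are three cases.

- If $\tau\notin\{G_1,G_2\}$, vary $\tau$.
- If $\tau=G_1\ne G_2$ (or symmetrically), exactly one inequality fails. Fix the point on a bead that waives it, and move the other point while keeping $\tau=G_1$.
- If $\tau=G_1=G_2$, move along the curve $\delta_i=\delta_j$, keeping $\tau=G_1$. To do so, move one point along its constant arc if it lies there, and otherwise decrease both values equally. ∎

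## 5. Proof of Theorem B(2) and B(3)

We first show that a local example for one partition gives examples for all larger ones.

**Lemma 5.1.** *Let $\mu=\lambda_w(D)$ on $\Gamma$, and let $\lambda\supseteq\mu$. By attaching a chain of $|\lambda|-|\mu|$ cycles at $w$, we can obtain $(\Gamma',w')$ and a class $D'$ with $\lambda_{w'}(D')=\lambda$, such that the germ of $W^\lambda(\Gamma',w')$ at $D'$ is isomorphic to the germ of $W^\mu(\Gamma,w)$ at $D$.*

*Proof.* By induction, assume $\lambda=\mu\cup\{m\}$. Attach a cycle at $w$. Choose $w'$ on it with $n(w'-w)\not\sim0$ for $1\le n\le|\lambda|$.

Write classes on $\Gamma'$ as pairs $(\xi,E)$, where $\xi$ is a degree $0$ class on the new cycle and $E\in J(\Gamma)$. By Lemma 2.2, the partition of $(\xi,E)$ is obtained from $\lambda_w(E)$ by adding those minimal $m'\in I_w(E)$ with $\xi=\kappa(m')[w'-w]$.

For $E$ near $D$ we have $\lambda_w(E)\subseteq\mu$. The contents of the minimal elements of $I_w(E)$ are distinct and differ by at most $|\mu|+1$, so at most one box is added. Hence $(\xi,E)\in W^\lambda$ if and only if $E\in W^\mu$ and $\xi=\kappa(m)[w'-w]$. In that case the partition is exactly $\lambda$. ∎

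**Proof of B(2).** Take a necklace with $k=\rho+3$ and $\max L_j<\tau<\min(L_j+L_{j+1})$. Let $w$ be interior to a link. By Corollary 4.3, $D(b,\tau)$ has partition $(2,2)$, and $W^{(2,2)}$ is a line near it. Apply Lemma 5.1. The resulting genus is $k+1+|\lambda|-4=g$. ∎

**Proof of B(3).** The map $D\mapsto K-D$ transposes partitions. By this and Lemma 5.1, it suffices to construct, in genus $\rho+7$, an isolated point of $W^{(3,2,2)}$ whose partition is exactly $(3,2,2)$. We cut the line of Corollary 4.3 by one further condition.

*Step 1: a second condition on the necklace.* Take a necklace with $k=\rho+4$ and all $L_j=1$. Let each $\alpha_j=d(a_j,b_j)$ be less than half the circumference of its bead, with $\sum\alpha_j<1/2$. Choose $u$ and $w$ interior to links so that the forward arc from $u$ to $w$ contains total link length $\ell=k/3+1/2$.

Take $p=b$. Let $f$ be the twisted function that agrees, up to constants, with $f_2$ from $u$ to $w$ and with $f_{-1}$ from $w$ to $u$. Across bead $j$, these two functions increase by $\alpha_j$ and $-\alpha_j$ respectively. Hence

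$$\tau:=M(f)=2\ell-(k-\ell)+\sum\pm\alpha_j\in(1,2).$$

Also $\sum b_j+\operatorname{div}f=Q-3u+3w$, where $Q=\sum q_j$ and each $q_j$ is equivalent on $\gamma_j$ to $2a_j-b_j$ or to $2b_j-a_j$. In particular $q_j\ne a_j,b_j$. Setting $R=D(b,\tau)$, we have

$$R+3(u-w)=[Q].$$

By Corollary 4.3, $R$ has partition $(2,2)$ at $w$. We need three facts about $Q$.

1. *Its partition at $w$ is $(1)$.* The divisor $Q$ is nonseparating. Also $K-Q\sim\sum q_j'$, where $q'_j$ is the mirror image of $q_j$ in its arc from $a_j$ to $b_j$, and this divisor is nonseparating too. So neither $Q-w$ nor $K-Q-w$ is effective.
2. *The class $Q+w-u$ is not effective.* Indeed, $Q+w$ is nonseparating.
3. *The class $[Q]+z(\varepsilon)$ is not effective for small $\varepsilon\ne0$.* The effective classes near $[Q]$ are the $D(p,0)$ with $p$ near $(q_j)$, and $(p,\tau)$ are local coordinates.

*Step 2: gluing.* Attach at $u$ a graph $A$ of genus $2$ on which $r(2u)=0$. Then $I_u([u])$ has minimal elements $(0,1)$ and $(2,0)$. In the notation of Lemma 2.2, let $D$ have components $D_0=R+u-w$ on $\Omega$ and $D_1=[u]$ on $A$. Then

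$$I_w(D)=\big((0,1)+I_w(R)\big)\cup\big((2,0)+I_w(Q)\big).$$

The minimal elements of this set are $(0,3)$, $(2,1)$ and $(3,0)$. So $\lambda_w(D)=(3,2,2)$. The genus is $k+3=\rho+7$.

*Step 3: $D$ is isolated.* Let $D'=(D_0',D_1')\in W^{(3,2,2)}$ be near $D$. The class $D_0'+u-w$ is near $Q+w-u$, so it is not effective by fact 2. If the box $(1,0)$ lay in $I_u(D_1')$, Lemma 2.2 would put it in $I_w(D')$, which is false. Hence $D_1'-u$ is effective, and so $D_1'=[u]$.

The boxes $(1,2)$ and $(2,0)$ lie in $\lambda_w(D')$. By Lemma 2.2, the class $R'=D_0'-u+w$ has rank at least $1$, and $R'+3(u-w)$ is effective. Corollary 4.3 gives $R'=R+z(\varepsilon)$ with $\varepsilon$ small, and fact 3 then gives $\varepsilon=0$. Thus $D'=D$.

*Trivalence and openness.* In both constructions, make every attachment through a bridge joining interior points of edges. The graphs are then trivalent. The arguments use only the inequalities $\max L_j<\tau<\min(L_j+L_{j+1})$, the condition $r(2u)=0$ on $A$, and the exclusion of finitely many torsion orders. In B(3), the number $\tau=M(f)$ depends continuously on the lengths. So all the conditions are open. ∎

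## 6. Proof of Theorem B(1)

We may assume $\lambda\ne\emptyset$ and $\rho\ge1$. Choose a complete algebraically closed field with value group $\mathbb R$, and a smooth projective curve $C$ of genus $g$ over it with skeleton $\Gamma$ [ABBR, Theorem 3.24]. Every point of $\Gamma$ lifts to a point of $C$; let $P$ lift $w$.

Retraction induces a map $\operatorname{Trop}:\operatorname{Pic}(C)\to\operatorname{Pic}(\Gamma)$ that preserves the canonical class (see [BJ]). In degree $0$ it is the tropicalization map of the totally degenerate Jacobian [BR]. We identify $\operatorname{Pic}^{g-1}(C)$ with the Jacobian using $P$, and we use three published results.

- **Purity** [Gu, Theorem 6.9]. The tropicalization of an irreducible $e$-dimensional subvariety of the Jacobian has pure dimension $e$.
- **Lifting** [He, Theorem 1.2]. Let $\mathcal X,\mathcal Y$ be pure-dimensional subvarieties. Suppose that, near a common point $x$, their tropicalizations intersect in dimension $\dim\mathcal X+\dim\mathcal Y-g$. Then $x\in\operatorname{Trop}(\mathcal X\cap\mathcal Y)$. The theorem is stated for polytopal domains; by uniformization, the preimage of a small polytope around $x$ is such a domain.
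- **Degeneracy loci** [Pf1, §§4 and 6]. Every component of $W^\lambda(C,P)$ has dimension at least $\rho$.

Let the hook $\lambda$ have a row of length $a$ and a column of length $b$, so that $|\lambda|=a+b-1$. By Riemann–Roch, $W^\lambda(\Gamma,w)=X\cap Y$, where

$$X=(a-1)w+W^0_{g-a}(\Gamma),\qquad Y=K-(b-1)w-W^0_{g-b}(\Gamma).$$

The corresponding varieties $\mathcal X$ and $\mathcal Y$ for $(C,P)$ are irreducible, of dimensions $g-a$ and $g-b$. They tropicalize onto $X$ and $Y$, since effective divisors lift. Their intersection is $W^\lambda(C,P)$. Note that

$$\dim\mathcal X+\dim\mathcal Y-g=\rho-1.$$

Given $x\in X\cap Y$, choose lifts $x'\in\mathcal X$ and $x''\in\mathcal Y$. The translate $\mathcal Y+(x'-x'')$ still tropicalizes to $Y$. It meets $\mathcal X$ in a component through $x'$ of dimension at least $\rho-1$. By purity, $X\cap Y$ has local dimension at least $\rho-1$ at every point.

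Suppose the local dimension at $x$ is less than $\rho$. Then $X\cap Y$ has pure dimension $\rho-1$ near $x$. By the lifting theorem, $x$ lies in the tropicalization of a component of $W^\lambda(C,P)$. This tropicalization lies in $X\cap Y$ and has pure dimension at least $\rho$, a contradiction. ∎
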